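\documentclass[12pt]{amsart}
\title{Images of \'ez sets by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\meno}{\medskip \noindent}

\begin{document}

\begin{abstract}
An \'ez set is a finite union of definable \'etale open subsets of Zariski closed sets.
Walsberg and Ye proved that, over a perfect large field, morphisms of varieties take \'ez sets to \'ez sets.
We give a short elementary proof, which also yields their generic openness theorem.
We eliminate one variable at a time by polynomial division, and we deal with inseparability by completing the map $(x,t) \mapsto (x,t^q)$ to an automorphism of the field.
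The proof uses neither generic smoothness, nor the relative Frobenius, nor the topological invariance of the \'etale site.
\end{abstract}

\maketitle

\noindent
\textbf{We fix a field $K$ for the whole paper.}
Johnson, Tran, Walsberg, and Ye~\cite{JTWY} equipped the $K$-points of each $K$-variety $V$ with the \textbf{\'etale open topology}, whose basic open sets are the images of the maps $U(K) \to V(K)$ induced by \'etale morphisms $U \to V$.
One recovers the Zariski topology when $K$ is algebraically closed, the order topology when $K$ is real closed, and the $p$-adic topology when $K = \mathbb{Q}_p$.
The topology on $K$ is discrete unless $K$ is \textbf{large}, that is, unless each smooth $K$-curve has either no $K$-points or infinitely many.

\meno
Following Walsberg and Ye~\cite{WY}, we call $X \subseteq V(K)$ an \textbf{\'ez set} if $X = X_1 \cup \cdots \cup X_k$, where each $X_i$ is definable and is \'etale open in some Zariski closed subset of $V(K)$.
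Over an algebraically closed field these are the constructible sets.
The following result, \cite[Theorem A]{WY}, therefore extends Chevalley's theorem.

\begin{thmA}[Walsberg--Ye]
Let $K$ be perfect.
For every morphism $f \colon V \to W$ of $K$-varieties, the induced map $V(K) \to W(K)$ takes \'ez sets to \'ez sets.
\end{thmA}

In \cite{WY} the field is also assumed to be large.
That is the interesting case, but largeness plays no role in the proof.
Perfection cannot be dropped: in a large imperfect field of characteristic $p$ the $p$th powers do not form an \'ez set~\cite[Section 5]{WY}.

\begin{corA}
Over a perfect field $K$, every existential formula defines an \'ez set.
\end{corA}

These results are the foundation of the theory of \'ez fields in \cite{WY}.
Earlier, van den Dries~\cite{vdD} had found a decomposition of this kind for definable sets in Henselian fields of characteristic zero, and Fehm~\cite{Fehm} and Anscombe~\cite{Anscombe} had studied existentially definable sets in large fields in connection with subfields.
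The purpose of this note is to give a simpler proof of Theorem A than that of \cite{WY}, which is the only earlier proof we know of.

\subsection*{How we prove Theorem A}
As in \cite{WY}, Noetherian induction reduces the problem to a generic openness statement.
Ours is a reformulation of \cite[Theorem F]{WY} in terms of $K$-points.

\begin{thmB}
Let $K$ be perfect, $f \colon V \to W$ be a morphism of $K$-varieties, $Z$ be an irreducible Zariski closed subset of $V(K)$, and $Y$ be the Zariski closure of $f(Z)$ in $W(K)$.
Then $Z$ has a nonempty Zariski open subset $S$ such that $f \colon S \to Y$ is open for the \'etale open topology.
\end{thmB}

All the difficulty lies here.
Walsberg and Ye factor $f$ through a reduced iterate of the relative Frobenius, chosen to make an extension of function fields separable.
They treat one factor by generic smoothness and the local structure of smooth morphisms, and the other by the invariance of the \'etale site under universal homeomorphisms.

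\meno
We need none of this.
It is enough to consider a projection that forgets a single coordinate $t$.
Division by a polynomial of least degree shows that $Z$ is either a cylinder or is generically given over $Y$ by one condition $h(x,t^q) = 0 \ne h'(x,t^q)$, where $q$ is $1$ or a power of the characteristic.
When $q = 1$ this condition describes an \'etale morphism.
The exponent $q$ is harmless because $(x,t) \mapsto (x,t^q)$ is an open map: composing it with the polynomial map $(x,t) \mapsto (x^q,t)$ gives an automorphism of $K$, applied to every coordinate.
The only results that we quote in the proof are Facts~\ref{fact:jacobian} and \ref{fact:system}, which hold over any field.

\subsection*{Acknowledgements}
The theorems, and the passage from Theorem B to Theorem A, are due to Walsberg and Ye.
They also record Lemma~\ref{lem:aut} in \cite[Proposition 2.4]{WY}, though their proof of Theorem A does not use it; see \cite{KMW} for another application.
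Eliminating one variable at a time by division is the classical route to Chevalley's theorem, see \cite[Tag 00FE]{stacks}.
It is likewise a standard observation that a finite purely inseparable map is a factor of a power of Frobenius.
Our contribution is only to show that these two devices are enough.

\section{Conventions and background}

\subsection{Basic conventions}
As in \cite{WY}, $K$-varieties are reduced, separated, and of finite type over $K$.
Irreducible sets are nonempty.
``Definable'' refers to the language of rings with parameters, and a subset of $V(K)$ is definable when it is so in each affine chart.
Zariski closed and Zariski open sets are definable, as are images of definable sets under morphisms.

\meno
We write $x = (x_1,\ldots,x_m)$, let $t$ be a single variable, and let $\pi \colon \Aa^{m+1} \to \Aa^m$ be the projection $(x,t) \mapsto x$.
A prime denotes differentiation in $t$, and powers of tuples are taken coordinatewise.
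We let $p$ be the characteristic exponent of $K$, so $p = 1$ in characteristic zero.
Fact~\ref{fact:jacobian} is an instance of the Jacobian criterion~\cite[Corollary I.3.16]{Milne}.

\begin{fact}
\label{fact:jacobian}
If $h \in K[x,t]$ and $U$ is the subvariety of $\Aa^{m+1}$ given by $h = 0 \ne h'$, then $\pi \colon U \to \Aa^m$ is \'etale.
\end{fact}

\subsection{The \'etale open topology}
\textbf{From now on, open sets, open maps, and continuity refer to the \'etale open topology unless we say ``Zariski''.}
Subsets of $V(K)$ carry the subspace topology.
Zariski open sets are open, since open immersions are \'etale.
Fact~\ref{fact:system} is \cite[Theorem A and Lemma 5.3]{JTWY}.

\begin{fact}
\label{fact:system}
The map $V(K) \to W(K)$ induced by a morphism $f \colon V \to W$ of $K$-varieties is
\begin{enumerate}
\item continuous,
\item open if $f$ is \'etale,
\item a topological embedding if $f$ is an open or closed immersion.
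\end{enumerate}
\end{fact}

By (3), the subspace topology on the $K$-points of a subvariety is its own \'etale open topology, so the definition of an \'ez set is unambiguous.

\begin{lemma}
\label{lem:aut}
An automorphism $\sigma$ of $K$, applied coordinatewise, is an open map $K^n \to K^n$.
\end{lemma}

\begin{proof}
The sets $e(U(K))$, with $U$ affine and $e \colon U \to \Aa^n$ \'etale, form a basis.
Applying $\sigma$ to the coefficients of the polynomials that define $U$ and $e$ gives an \'etale morphism $e^\sigma \colon U^\sigma \to \Aa^n$, and $\sigma(e(U(K))) = e^\sigma(U^\sigma(K))$.
\end{proof}

\section{Proof of Theorem B}

\subsection{The one variable case}
Perfection enters the argument only through Lemma~\ref{lem:frob}.

\begin{lemma}
\label{lem:frob}
If $K$ is perfect and $q$ is a power of $p$, then the map $\varphi \colon K^{m+1} \to K^{m+1}$ given by $\varphi(a,b) = (a,b^q)$ is open.
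\end{lemma}

\begin{proof}
Let $\psi(a,b) = (a^q,b)$.
Then $\psi$ is injective, and it is continuous by Fact~\ref{fact:system}(1).
The composite $\sigma = \psi \circ \varphi$ raises every coordinate to the $q$th power, so it is open by perfection and Lemma~\ref{lem:aut}.
Hence $\varphi(O) = \psi^{-1}(\sigma(O))$ is open whenever $O$ is.
\end{proof}

\begin{proposition}
\label{prop:one}
Theorem B holds for the projection $\pi \colon \Aa^{m+1} \to \Aa^m$.
\end{proposition}

\begin{proof}
Let $A$ be the ring of polynomial functions on $Y$.
Elements of $A[t]$ can be evaluated on $Y \times K$, and we let $I \subseteq A[t]$ be the ideal of those that vanish on $Z$.
As $Z$ is Zariski closed, it is the zero set of $I$ in $Y \times K$.
As $\pi(Z)$ is Zariski dense in $Y$, we have $I \cap A = 0$.
Below, $O$ is an arbitrary open subset of $K^{m+1}$.

\meno
Suppose first that $I = 0$, so that $Z = Y \times K$.
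We take $S = Z$.
Indeed,
\[
\pi(O \cap Z) = Y \cap \bigcup_{b \in K} \{ a \in K^m : (a,b) \in O \}
\]
is open in $Y$, as each map $a \mapsto (a,b)$ is continuous.

\meno
Now suppose that $I \ne 0$.
Choose a nonzero $g \in I$ of least degree $d$, and let $c \in A$ be its leading coefficient.
Note that $d \ge 1$.
Write $g = h(t^q)$, with $h \in A[t]$ and $q$ the largest power of $p$ for which this is possible.
Some exponent occurring in $h$ is then nonzero in $K$, so $h' \ne 0$.
Thus $c$ and $h'(t^q)$ are nonzero and of degree less than $d$, so neither lies in $I$.
As $Z$ is irreducible, the Zariski open subset
\[
S = \{ (a,b) \in Z : c(a) \ne 0,\ h'(a,b^q) \ne 0 \}
\]
of $Z$ is nonempty.

\meno
For any $u \in I$, division by $g$ gives $c^k u = vg + r$ with $k \ge 0$, $v,r \in A[t]$, and $\deg r < d$.
Then $r \in I$, so $r = 0$.
It follows that every point of $Y \times K$ at which $g = 0 \ne c$ is a zero of $I$, and so lies in $Z$.
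Therefore
\[
S = \{ (a,b) \in Y \times K : c(a) \ne 0,\ h(a,b^q) = 0 \ne h'(a,b^q) \}.
\]
Lift $h$ to $K[x,t]$, let $U \subseteq \Aa^{m+1}$ be given by $h = 0 \ne h'$, and let $\varphi$ be as in Lemma~\ref{lem:frob}.
The last display yields
\[
\pi(O \cap S) = \{ a \in Y : c(a) \ne 0 \} \cap \pi\big( \varphi(O) \cap U(K) \big).
\]
By Lemma~\ref{lem:frob}, $\varphi(O) \cap U(K)$ is open in $U(K)$.
Its projection is open in $K^m$ by Facts~\ref{fact:jacobian} and \ref{fact:system}(2).
Hence $\pi(O \cap S)$ is open in $Y$.
\end{proof}

\subsection{The general case}
We now prove Theorem B.

\begin{proof}
We first treat the coordinate projection $f \colon \Aa^{m+n} \to \Aa^m$, by induction on $n$.
The case $n = 0$ is trivial.
For $n \ge 1$ write $f = f_2 \circ f_1$, where $f_1$ forgets the last coordinate.
The Zariski closure $Z_1$ of $f_1(Z)$ is irreducible, and $Y$ is the Zariski closure of $f_2(Z_1)$.
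Proposition~\ref{prop:one} and induction give nonempty Zariski open sets $S_1 \subseteq Z$ and $S_2 \subseteq Z_1$ such that $f_1 \colon S_1 \to Z_1$ and $f_2 \colon S_2 \to Y$ are open.
Let $S = S_1 \cap f_1^{-1}(S_2)$.
This Zariski open subset of $Z$ is nonempty, since $f_1(Z)$ meets $S_2$ and $Z$ is irreducible.
The map $S \to Y$ is the composite of the open maps $S \to S_2 \to Y$.

\meno
For arbitrary $f$, choose affine open subvarieties $V_0 \subseteq V$ and $W_0 \subseteq W$ such that $f(V_0) \subseteq W_0$ and $Z_0 = Z \cap V_0(K)$ is nonempty.
Then $Z_0$ is Zariski open and dense in $Z$.
So $Z_0$ is irreducible, and the Zariski closure of $f(Z_0)$ in $W_0(K)$ is $Y \cap W_0(K)$, an open subset of $Y$.
By Fact~\ref{fact:system}(3) we may therefore assume that $V$ and $W$ are closed subvarieties of $\Aa^n$ and $\Aa^m$.
The closed immersion $V \to \Aa^{m+n}$, $v \mapsto (f(v),v)$, now identifies $Z$, in both topologies, with a Zariski closed subset of $K^{m+n}$.
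It identifies $f$ with the coordinate projection, so the first case applies.
\end{proof}

Theorem B contains \cite[Theorem F]{WY}, which says that if $K$ is perfect and $V \to W$ is a dominant morphism of irreducible $K$-varieties, then $U(K) \to W(K)$ is open for some dense open $U \subseteq V$.
If $V(K)$ is Zariski dense in $V$, take $Z = V(K)$ and note that $Y = W(K)$.
Otherwise take $U$ with $U(K) = \emptyset$.

\section{Proof of Theorem A}

\begin{proof}
Images commute with unions, so it suffices to show that $f(X)$ is \'ez when $X$ is a definable open subset of a Zariski closed set $Z \subseteq V(K)$.
By Noetherian induction on $Z$, we may assume that $f(X \cap Z')$ is \'ez for every Zariski closed $Z' \subsetneq Z$.
If $Z$ is empty or reducible then we are done.
Otherwise take $S$ and $Y$ as in Theorem B and write
\[
f(X) = f(X \cap S) \cup f\big(X \cap (Z \setminus S)\big).
\]
The first set on the right is definable and is open in the Zariski closed set $Y$.
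The second is \'ez by induction.
\end{proof}

Corollary A follows.
An existentially definable set is a coordinate projection of a quantifier free definable set.
The latter is a finite union of Zariski open subsets of Zariski closed sets, and so is \'ez.

\end{document}
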